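\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}_p}
\newcommand{\Sph}{\mathcal{S}}
\newcommand{\pcs}{p_c^{\mathcal{S}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\dist}{dist}

\title{Entanglement percolation and spheres seen from a generic point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{percolation, entanglement, random sphere, general position}
\subjclass[2010]{60K35, 82B20}

\begin{document}

\begin{abstract}
We give a short proof of Couronné's theorem: in bond percolation on $\Z^d$ with $d\geq3$ and $p<\frac1{8(d-1)}$, the origin is almost surely enclosed by a sphere that avoids the open bonds and whose radius has an exponential tail. The same proof raises the lower bound on the $1$-entanglement critical probability from $0.06576$ to $1/14$, with no use of a computer. For $d\geq4$ it shows that the critical point for spheres is the usual percolation threshold.
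\end{abstract}

\maketitle

\section{Introduction}

Let us first describe the question and the results informally.

\smallskip

Finite open clusters of $\Z^3$ can be linked to each other, and so may hold together over an infinite range without being connected. This is \emph{entanglement}, studied by Kantor and Hassold \cite{KH} and given a rigorous theory by Grimmett and Holroyd \cite{GH00}. To rule it out, one encloses the origin in a topological sphere that meets no open bond. The existence of such a sphere makes sense in every dimension. We call this event $\Sph$, and set
$$
\pcs:=\sup\{p\in[0,1] : \Pp(\Sph)=1\}.
$$

Couronné \cite{C} proved that $\pcs\geq 1/(8(d-1))$ for $d\geq3$. The purpose of this note is to give a simpler proof, which also yields a better constant. Put
$$
\kappa_3:=14,\qquad \kappa_d:=2d-1\quad\text{for }d\geq4 .
$$

\begin{thm}\label{thA}
For every $d\geq3$,
$$
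\pcs\geq\frac1{\kappa_d}>\frac1{8(d-1)} .
$$
\end{thm}

The full statement, which includes the bound on the radius of the sphere, is Theorem~\ref{thC}.

In dimension $3$, it follows that the $1$-entanglement critical probability satisfies
$$
p_e^1\geq \tfrac1{14}=0.0714\ldots
$$
The successive earlier bounds were $1/15616$ (Holroyd \cite{H}), about $1/597$ (Atapour and Madras \cite{AM}), $0.04453$ (Grimmett and Holroyd \cite{GH10}) and $0.06576$ (Couronné \cite[Theorem 2]{C}). All of them, like ours, are far below the value suggested by the simulations of \cite{KH}, which is very close to the bond percolation threshold $p_c\approx0.2488$.

For large $d$, the bound of \cite{GH10} is of order $d^{-2}$, and that of \cite{C} was the first to have the right order $d^{-1}$. Our construction identifies the critical point as soon as $d\geq 4$.

\begin{thm}\label{thB}
For every $d\geq4$, we have $\pcs=p_c$.
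\end{thm}

In particular $2d\,\pcs\to1$ as $d\to\infty$, since $2d\,p_c\to1$ (see \cite{HS}).

\smallskip

Section~\ref{secDef} contains the precise definitions, the full statement, and a comparison of our method with the earlier ones.

\section{Bonds, Spheres, Entanglement}\label{secDef}

Throughout, $d\geq3$. The points of $\Z^d$ are the \emph{vertices}, and a \emph{bond} is a segment of length one in $\R^d$ between two vertices, endpoints included. Under $\Pp$, the bonds are independently \emph{open} with probability $p$, and otherwise \emph{closed}.

As in \cite{GH10,C}, a \emph{sphere} is a simplicial complex embedded in $\R^d$ and homeomorphic to $S^{d-1}$, and its \emph{inside} is the bounded component of its complement. The event $\Sph$ occurs if some sphere has the origin in its inside and meets neither a vertex nor an open bond. Distances are measured in the $\ell^1$-norm, and $\rad[A]:=\sup_{x\in A}\|x\|_1$ for $A\subset\R^d$.

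Here is the full form of Theorem~\ref{thA}.

\begin{thm}\label{thC}
Let $d\geq3$ and $p<1/\kappa_d$. Almost surely, there is a sphere $S$ that has the origin in its inside and meets neither a vertex nor an open bond. It can be chosen so that, for every $\alpha\in(\kappa_dp,1)$,
\begin{equation}\label{eqRad}
\Pp(\rad[S]\geq r)\leq 2\alpha^{r-d-2}\qquad\text{for all }r>0 .
\end{equation}
\end{thm}

\begin{rem}
Theorem 3 of \cite{C} asserts that $\pcs\geq1/(8(d-1))$, with a bound $C\alpha^r$ on the tail of the radius whenever $p<1/(8(d-1))$ and $\sqrt{8p(d-1)}<\alpha<1$. This is contained in Theorem~\ref{thC}, because for such $p$
$$
\kappa_dp\leq 8p(d-1)\leq\sqrt{8p(d-1)} .
$$
The definition of $\pcs$ printed in \cite{C} is $\inf\{p:\Pp(\Sph)=0\}$. Since $\Sph$ occurs whenever the $2d$ bonds at the origin are closed, we use the threshold for almost sure existence instead. It is the quantity that the proof in \cite{C} bounds. It is also the smaller of the two, so our lower bounds hold for both.
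\end{rem}

For $d=3$, a set of bonds is \emph{$1$-entangled} if no sphere disjoint from their union has points of that union on both sides. The critical probability $p_e^1$ is the supremum of the $p$ for which, almost surely, the origin belongs to no infinite $1$-entangled set of open bonds. On $\Sph$ there is no such set, and so $p_e^1\geq\pcs$.

\smallskip

We now outline the proof and say what it borrows.

The general scheme is that of Grimmett and Holroyd \cite{GH10}: grow a set from the origin, show by a first moment bound that it is finite, and wrap it in a sphere. Their sphere bounds a star-shaped union of unit cubes, and radial projection gives the homeomorphism. Couronné \cite{C} saw that much thinner sets can be used if the sphere is not required to consist of faces of unit cubes. Those sets need not be star-shaped, so the sphere is built by gluing boxes one at a time. The first moment is then bounded by large deviations, and the value $0.06576$ requires a Markov chain coupling and a computer-assisted optimisation.

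We use sets that are both thin and star-shaped: cones over open bonds, with apex at a generic point $z$. Each time an open bond meets the cone, we add the triangle that joins it to $z$. If this process stops, the boundary of a small neighbourhood of the cone is the required sphere, by radial projection as in \cite[Proposition 3]{GH10}. For $d\geq4$, the triangle over a bond $e$ meets only the bonds that touch $e$. This is the classical general position argument (see \cite[Chapter 5]{RS}). For $d=3$ other bonds pierce the triangle, but there are few of them and they are closer to $z$, so the familiar device of an exponential weight controls them. The geometry is in Section~\ref{secCone} and the counting in Section~\ref{secChain}. No result of \cite{C} or \cite{GH10} is used.

\section{Cones and Spheres}\label{secCone}

Only countably many proper affine subspaces of $\R^d$ are spanned by vertices. We fix a point $z\in(0,1)^d$ that lies in none of them.

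\begin{defi}
For a bond $e$, let $T(e)$ be the convex hull of $\{z\}\cup e$. The \emph{cone} over a set of bonds $K$ is $T(K):=\bigcup_{e\in K}T(e)$. A bond $f$ \emph{screens} $e$ if it meets $T(e)$ but does not meet $e$.
\end{defi}

\begin{prop}\label{propS}
Let $K$ be a finite non-empty set of bonds and let $\eps>0$. Then $S:=\{x\in\R^d:\dist(x,T(K))=\eps\}$ is a sphere with $T(K)$ in its inside.
\end{prop}

\begin{proof}
In this proof we take $z$ as the origin of coordinates. The closed $\eps$-neighbourhood of $T(e)$ is the sum of a triangle and an $\ell^1$-ball, so it is a convex polytope with $z$ in its interior. It is therefore of the form $\{g_e\leq1\}$, where $g_e$ is a maximum of finitely many linear forms and is positive away from $z$. The open $\eps$-neighbourhood is its interior $\{g_e<1\}$. Hence $S=\{g=1\}$, where $g:=\min_{e\in K}g_e$.

The function $g$ is continuous, positively homogeneous, and positive away from $z$. So $\theta\mapsto\theta/g(\theta)$ is a homeomorphism from $S^{d-1}$ onto $S$, and the inside of $S$ is $\{g<1\}$, which contains $T(K)$.

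Finally, the hyperplanes on which two of the linear forms agree cut $\R^d$ into finitely many convex regions, and $g$ is linear on each. They thus cut $S$ into convex polytopes that meet face to face, and barycentric subdivision makes $S$ a simplicial complex.
\end{proof}

To describe the bonds that screen a given one, define the \emph{height} of $x\in\R^d$ by
$$
h(x):=\dist(x,[0,1]^d)=\sum_{m=1}^d\delta(x_m),\qquad\text{where }\delta(s):=\dist(s,[0,1]).
$$

\begin{lem}\label{lemScreen}
If $d\geq4$, no bond screens another. If $d=3$, the bonds that screen a given bond $e$ can be assigned ranks $k\in\{1,2,\dots\}$, with at most two bonds of each rank, in such a way that
\begin{equation}\label{eqDrop}
h(v)\leq h(u)-k
\end{equation}
whenever $u$ is an endpoint of $e$ and $v$ is an endpoint of a bond of rank $k$.
\end{lem}

\begin{figure}[ht]
\begin{tikzpicture}
\draw[fill=gray!15] (0,0)--(6,-0.9)--(6,1.3)--cycle;
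\draw[dotted] (0,0)--(6,0.5);
\draw[dashed] (3.6,-0.54)--(3.6,0.78);
\draw[line width=2pt] (6,-0.9)--(6,1.3);
\draw[line width=2pt,gray] (3.6,0.3)--(4.3,1.25);
\draw[line width=2pt] (2.83,-0.745)--(3.6,0.3);
\filldraw (0,0) circle (2pt) node[left] {$z$};
\filldraw (6,0.5) circle (2pt) node[right] {$x$};
\filldraw (3.6,0.3) circle (2pt) node[below right] {$y$};
\node at (6.25,-0.45) {$e$};
\node at (2.6,-0.85) {$f$};
\end{tikzpicture}
\caption{The bond $f$ screens $e$: it pierces $T(e)$ at $y$. The dashed segment is $z+t(e-z)$.}
\label{figScreen}
\end{figure}

\begin{proof}
Suppose that $f$ screens $e$. As $z$ lies on no bond, there are $x\in e$, $y\in f$ and $t\in(0,1)$ with
$$
y=z+t(x-z)
$$
(see Figure~\ref{figScreen}). Thus $z$ is on the line through $x$ and $y$, and so in the affine hull of the four endpoints of $e$ and $f$. By the choice of $z$, this hull is $\R^d$. It follows that $d=3$ and that $e$ and $f$ are not parallel. Moreover $y$ is not a vertex, since otherwise $z$ would be in the affine hull of three vertices.

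Let $i$ and $j$ be the coordinate directions of $e$ and $f$, and let $l$ be the third one. Then $x_l$ and $y_l$ are integers, and $y_l$ lies strictly between $z_l$ and $x_l$. We define the rank of $f$ to be
$$
k:=|x_l-y_l|=\delta(x_l)-\delta(y_l)\geq1 .
$$
Given $e$, the pair $(l,k)$ determines $f$. Indeed, it determines $t=1-k/|x_l-z_l|$, because the $l$-th coordinate is constant on $e$. The segment $z+t(e-z)$ has direction $i$ and length $t<1$, so $y$ is its only point whose $i$-th coordinate is an integer. And $f$ is the only bond through $y$, as $y$ is not a vertex. There are two choices for $l$, so each rank is used at most twice.

We turn to \eqref{eqDrop}. Since $u_l=x_l$ and $v_l=y_l$, we have $\delta(v_l)=\delta(u_l)-k$. It remains to show that $\delta(v_m)\leq\delta(u_m)$ for $m\in\{i,j\}$. This is clear if $v_m\in\{0,1\}$. If $v_m\geq2$, then $y_m\geq1>z_m$, and hence $x_m>y_m$. The $m$-th coordinate is constant on one of the two bonds, so
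$$
v_m-u_m<(v_m-y_m)+(x_m-u_m)\leq1 .
$$
The left side is an integer, so $2\leq v_m\leq u_m$, as required. The case $v_m\leq-1$ is the mirror image of this one under $s\mapsto1-s$.
\end{proof}

\section{Open chains}\label{secChain}

In this section we prove Theorem~\ref{thC}. Let $e_0$ be the bond between the origin and $(1,0,\dots,0)$. To \emph{orient} a bond is to call one of its endpoints the tail and the other the head.

\begin{defi}
A \emph{chain} of length $n$ is a sequence $e_0,e_1,\dots,e_n$ of distinct bonds, starting with $e_0$, together with an orientation of each, such that for $1\leq i\leq n$ either the tail of $e_i$ is the head of $e_{i-1}$, or $e_i$ screens $e_{i-1}$. Its \emph{height} is the height of the head of $e_n$. It is \emph{open} if $e_1,\dots,e_n$ are open.
\end{defi}

\begin{lem}\label{lemCount}
There are at most $2\kappa_d^{\,n}$ chains of length $n$, and each has height at most $n$.
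\end{lem}

\begin{proof}
There are two chains of length $0$, both of height $0$. A chain can be extended from its last head in at most $2d-1$ ways, each of which raises the height by at most $1$. For $d\geq4$ there is no other extension, by Lemma~\ref{lemScreen}, and we are done.

For $d=3$ there are in addition, for each $k\geq1$, at most four extensions by a screening bond of rank $k$: two bonds, with two orientations each. They lower the height by at least $k$, so the claim on heights holds. Give a chain of height $H$ the weight $2^H\geq1$. The total weight of the extensions of a chain is at most its own weight times
$$
5\cdot2+4\sum_{k\geq1}2^{-k}=14 .
$$
So the chains of length $n$ have total weight at most $2\cdot14^n$, and this bounds their number.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thC}]
Put $K_0:=\{e_0\}$, whatever the state of $e_0$, and
\begin{equation}\label{eqK}
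K_n:=K_{n-1}\cup\{\text{open bonds that meet }T(K_{n-1})\},\qquad K:=\bigcup_{n\geq0}K_n .
\end{equation}
Every open bond that meets $T(K)$ belongs to $K$, and so is contained in $T(K)$.

\smallskip
\emph{If $K$ is finite, then $\Sph$ occurs.} In this case $T(K)$ is compact. So there is $\eps\in(0,1)$, depending only on $K$, such that every bond or vertex disjoint from $T(K)$ is at distance more than $\eps$ from it. Let $S$ be the sphere of Proposition~\ref{propS}. Its inside contains $e_0$, and hence the origin. An open bond or a vertex is either contained in $T(K)$ or at distance more than $\eps$ from it, and in both cases it misses $S$.

\smallskip
\emph{Every bond $e_n\in K_n\setminus K_{n-1}$ ends an open chain of length $n$.} Going backwards in \eqref{eqK}, we find bonds $e_{n-1},\dots,e_1,e_0$ such that, for $1\leq i\leq n$, the bond $e_i$ is open, lies in $K_i\setminus K_{i-1}$, and meets $T(e_{i-1})$. These bonds are distinct. If $e_i$ does not screen $e_{i-1}$, the two share an endpoint, which we declare to be the head of $e_{i-1}$ and the tail of $e_i$. No vertex is declared to be both the tail and the head of $e_i$: otherwise $e_{i+1}$ would meet $e_{i-1}$, and so would belong to $K_i$. Orienting the remaining bonds arbitrarily, we obtain an open chain.

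\smallskip
\emph{Conclusion.} A given chain of length $n\geq1$ is open with probability $p^n$. By Lemma~\ref{lemCount},
$$
\Pp(K\neq K_{n-1})=\Pp(K_n\neq K_{n-1})\leq2(\kappa_dp)^n\leq2\alpha^n .
$$
Each $K_n$ is finite, so $K$ is almost surely finite and the sphere $S$ exists.

Suppose that $K=K_{n-1}$. By Lemma~\ref{lemCount}, every bond of $K$ has an endpoint of height at most $n-1$, and so lies in the convex set $\{\|x\|_1\leq n+d\}$. This set contains $z$, hence $T(K)$, and therefore $\rad[S]<n+d+1$. We have shown that
$$
\Pp(\rad[S]\geq n+d+1)\leq2\alpha^n\qquad\text{for all }n\geq1 .
$$
For $r\geq d+2$, the choice $n=\lfloor r\rfloor-d-1$ gives \eqref{eqRad}. For smaller $r$, the right side of \eqref{eqRad} exceeds $1$. This proves Theorem~\ref{thC}, and with it Theorem~\ref{thA}.
\end{proof}

\section{Improvement in dimension four and higher}

When no bond screens another, the counting can be dropped.

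\begin{proof}[Proof of Theorem~\ref{thB}]
Let $d\geq4$ and define $K$ by \eqref{eqK}. By Lemma~\ref{lemScreen}, a bond meets $T(e)$ only if it meets $e$. So $K$ consists of $e_0$ and the bonds of the open clusters of its two endpoints. For $p<p_c$ these clusters are almost surely finite, and we have seen that $\Sph$ occurs whenever $K$ is finite. Thus $\pcs\geq p_c$.

For $p>p_c$, with positive probability an infinite open path starts at the origin. Such a path meets every sphere that has the origin in its inside. Hence $\Pp(\Sph)<1$, and $\pcs\leq p_c$.
\end{proof}

Our spheres may be very thin, and may cross a closed bond more than once, as the definition of $\Sph$ allows. Theorem~\ref{thB} therefore does not determine the threshold for the more restrictive spheres of \cite{GH10}, which are made of faces of unit cubes.

\end{document}
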